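\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Liouville correspondences for graded Lie algebras]{Liouville correspondences between Camassa--Holm type and Drinfeld--Sokolov hierarchies of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

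\begin{abstract}
We construct Camassa--Holm type hierarchies for every cyclically graded semisimple Lie algebra with a nonzero semisimple element of degree one. Each has infinitely many compatible Hamiltonian operators. A Liouville transformation, which we invert, carries its flows, operators and functionals to those of a modified Drinfeld--Sokolov hierarchy. The two-component Camassa--Holm, Geng--Xue and dual dispersive water wave hierarchies are special cases. Further cases are a hierarchy for each vertex of each affine Dynkin diagram, the vector Geng--Xue and vector Camassa--Holm systems with any number of components, and cubic systems attached to the exceptional Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a single Liouville correspondence which covers integrable hierarchies of Camassa--Holm type with any number of components and with isospectral problems in any simple Lie algebra. A Liouville correspondence is a change of independent and dependent variables that matches the flows and the Hamiltonian structures of two hierarchies.

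The prototype, due to McKean \cite{mck} and Lenells \cite{len}, joins the Camassa--Holm (CH) and Korteweg--de Vries (KdV) hierarchies. Kang, Liu, Olver and Qu treated the modified CH, Novikov and Degasperis--Procesi (DP) hierarchies in \cite{kloq1,kloq2}. In \cite{kloq} they went on to the two-component CH (2CH), Geng--Xue (GX) and dual dispersive water wave (dDWW) hierarchies. Each of these proofs rests on operator identities special to the hierarchy at hand.

Several other reciprocal links are known. The 2CH system is linked to the AKNS hierarchy \cite{clz}, and the GX system to the modified Boussinesq and Boussinesq hierarchies \cite{ln,ll}. Further systems with two and three components appear in \cite{lzw,li}. Recently Hone, Novikov and Szmigielski \cite{hns} studied a vector CH system with $d$ components, and for $d=2$ related it to the Hirota--Satsuma hierarchy. Chen, Liu and Zhang \cite{clz2} allow any number of components, for energy-dependent Schr\"odinger operators. They ask for analogous generalizations of the Drinfeld--Sokolov (DS) hierarchy of an arbitrary affine Lie algebra and vertex. They point to the DP and Novikov equations as instances for the two vertices of $A_2^{(2)}$.

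We start from an isospectral problem
\[
\Psi_x+(A+\lambda M)\Psi=0
\]
in a graded Lie algebra. Here $A$ is a constant of degree zero, and $M$ lies in a hyperplane section of the cone over a semisimple orbit of degree one. For all such data satisfying a transversality condition we prove three things.
\begin{enumerate}
\item A Liouville transformation maps the local and nonlocal flows to the positive and negative flows of a modified DS hierarchy. We determine exactly which DS solutions arise, and reconstruct $M$ from them (Theorem \ref{t:flows}).
\item There is a doubly infinite family of compatible Hamiltonian operators, which is mapped to the DS family (Theorem \ref{t:ops}).
\item The Hamiltonian functionals correspond (Theorems \ref{t:loc} and \ref{t:mon}).
\end{enumerate}
The three hierarchies of \cite{kloq} belong to $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. Principal gradings give a generalization of DP and Novikov type for every affine algebra and vertex. Other gradings give the correspondence for the system of \cite{hns} with arbitrary $d$, and for the multi-component Novikov system of \cite{llc}. They also give cubic systems that appear to be new, with $56$ components in the case of $E_8$. We do not consider weak solutions, or matrix isospectral problems that are nonlinear in $\lambda$.

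The method has classical sources. For $\mathfrak{sl}_2$, the gauge transformation we use is that of Zakharov and Takhtajan \cite{zt}, and Ishimori \cite{ish} used a change of independent variable to relate the Wadati--Konno--Ichikawa and AKNS schemes. Our Hamiltonian operators come from a Dirac type reduction of the Kac--Moody bracket. Reductions of this bracket were used for CH type hierarchies in \cite{lp,flp}.

Section 2 deals with the transformation and the flows, and Section 3 with the Hamiltonian structures. Section 4 recovers the 2CH and dDWW hierarchies. Section 5 treats the families with arbitrarily many components, two of which contain the GX hierarchy.

\section{The Liouville correspondence for a graded Lie algebra}

\subsection{The Liouville transformation of the isospectral problem}

Except in Theorem \ref{t:mon}, we work locally with holomorphic functions. The proofs in this section apply equally to real forms and smooth functions.

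Let $\g=\bigoplus_{k\in\Z/h\Z}\g_k$, with $h\ge1$, be a graded complex semisimple Lie algebra. Let $\ip{\cdot}{\cdot}$ be a nondegenerate invariant symmetric form pairing $\g_k$ with $\g_{-k}$. Let $G$ be a connected group with Lie algebra $\g$, and $G_0$ the connected subgroup with Lie algebra $\g_0$. Fix a nonzero semisimple element $\Lambda\in\g_1$ and put
\[
\h=\ker\ad\Lambda,\qquad \mm=\operatorname{im}\ad\Lambda,\qquad \mathfrak z=\text{the centre of }\h .
\]
The decomposition $\g=\h\oplus\mm$ is graded and orthogonal, and $\ad\Lambda:\mm_k\to\mm_{k+1}$ is bijective. So all $\mm_k$ have the same dimension $N$. The stabilizer $Z$ of $\Lambda$ in $G_0$ has Lie algebra $\h_0$. It fixes $\mathfrak z$ pointwise, because the centralizer of $\Lambda$ in $G$ is connected.

The cone
\[
\mathcal C=\{\omega\Ad_g\Lambda:\ \omega\ne0,\ g\in G_0\}\subset\g_1
\]
has tangent space $\C M\oplus[\g_0,M]$ at $M$, of dimension $N+1$. Choose $A\in\g_0$ and a linear form $\ell$ on $\g_1$. By a \emph{section} we mean a nonempty set of one of two types:
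\begin{enumerate}
\item[(I)] $\Sigma=\{M\in\mathcal C:\ \ell(M)=1\}$, where $\ell\circ\ad A=\kappa\ell$ for a constant $\kappa$;
\item[(II)] $\Sigma=\{M\in\mathcal C:\ \ell(M)=0,\ \ell([A,M])\ne0\}$.
\end{enumerate}
A section is a manifold of dimension $N$. Sections of type I exist for every semisimple $A$, since the eigenvectors of $\ad A$ then span $\g_1^*$. Write $\nabla=\partial_x+\ad A$. For a $\Sigma$-valued function $M$ and a scalar function $f$,
\begin{equation}\label{Theta}
\ell(\nabla(fM))=\Theta f,\qquad
\Theta=\begin{cases}\partial_x+\kappa&\text{for type I},\\ \ell([A,M])&\text{for type II}.\end{cases}
\end{equation}

Write $M=\omega\Ad_g\Lambda$. The factor $\omega$ is locally a function of $M$, and we fix a branch of it. The \emph{frame} $g$ is then determined up to right multiplication by a $Z$-valued function. The \emph{Liouville transformation} is
\begin{equation}\label{liou}
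y=\int^x\omega\,\dd x,\qquad \tau=t,\qquad q=\frac1\omega\big(g^{-1}g_x+\Ad_{g^{-1}}A\big)\in\g_0 .
\end{equation}
It gives
\[
g^{-1}(\partial_x+A+\lambda M)\,g=\omega\,(\partial_y+q+\lambda\Lambda).
\]
A change of frame changes $q$ by a $Z$-valued gauge transformation.

Put $D=\partial_y+\ad q$ and $\bar W=\Ad_{g^{-1}}W$. A \emph{chain} is a sequence of $\g_k$-valued functions $W_k$, indexed by integers $k$, that satisfies the equivalent equations
\begin{equation}\label{chain}
\nabla W_k=[W_{k-1},M]\quad\Longleftrightarrow\quad D\bar W_k=[\bar W_{k-1},\Lambda].
\end{equation}
Shifting the indices of a chain by $h$ gives another chain. Every chain satisfies
\begin{equation}\label{orth}
\ip{\nabla W_{-1}}{M}=0 .
\end{equation}

\subsection{The correspondence between the flows}

We recall the modified DS hierarchy \cite{ds,dhm}; see \cite[\S2]{feh} for a review. There is a unique series $U=\sum_{k\ge1}\lambda^{-k}U_k$ with $U_k\in\mm_{-k}$ such that
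\begin{equation}\label{dress}
e^{\ad U}(\partial_y+q+\lambda\Lambda)=\partial_y+\sum_{k\ge-1}\lambda^{-k}\sigma_k,\qquad \sigma_k\in\h_{-k},\quad\sigma_{-1}=\Lambda .
\end{equation}
The $U_k$ and $\sigma_k$ are differential polynomials in $q$. For an integer $n$ and $b\in\mathfrak z\cap\g_n$, the expansion
\begin{equation}\label{res}
\lambda^ne^{-\ad U}b=\sum_{k\le n}\lambda^k\bar R_k
\end{equation}
defines a chain. All flows of the hierarchy have the form
\begin{equation}\label{mds}
q_\tau=D\bar W_0 .
\end{equation}
The \emph{positive flow} $(b,n)$, $n\ge1$, has $\bar W=\bar R$. The positive flows commute, and along any finite set of them the connection form
\begin{equation}\label{flat}
\Xi=(q+\lambda\Lambda)\,\dd y+\sum_i\sum_{k\ge0}\lambda^k\bar R^{(i)}_k\,\dd\tau_i
\end{equation}
is flat. In the \emph{negative flow of depth} $n\ge0$, the functions $\bar W_{-n},\dots,\bar W_0$ are additional unknowns. They satisfy \eqref{chain} for $k\le0$, with $\bar W_k=0$ for $k<-n$. All constants of integration are thus allowed.

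We define the \emph{CH type hierarchy} of $\Sigma$ by
\begin{equation}\label{ch}
M_t=[W_0,M]+\nabla(fM),\qquad \Theta f=-\ell([W_0,M]).
\end{equation}
By \eqref{Theta}, the second equation says that $M_t$ is tangent to $\Sigma$.

The \emph{local flow} $(b,n)$ has $W_k=R_k:=\Ad_g\bar R_k$ and
\begin{equation}\label{floc}
f=-\ell(R_1)\quad\text{for type I},\qquad f=-\frac{\ell([R_0,M])}{\ell([A,M])}\quad\text{for type II}.
\end{equation}
The first choice is admissible because $[R_0,M]=\nabla R_1$. If $g$ is replaced by $gz$ with $z$ in $Z$, uniqueness in \eqref{dress} replaces $U$ by $\Ad_{z^{-1}}U$. As $z$ fixes $b$, the chain $R$ does not depend on the frame. Taking $g$ to be a function of $M$, we see that the flow is an evolution equation in $M$ and finitely many of its $x$-derivatives.

In the \emph{nonlocal flow of depth} $n$, the functions $f$ and $W_{-n},\dots,W_0$ are additional unknowns, subject to \eqref{chain} as above. This flow has the Lax form
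\[
\Big[\partial_t+\lambda fM-\sum_{k=-n}^0\lambda^kW_k,\ \partial_x+A+\lambda M\Big]=0 .
\]

\begin{theorem}\label{t:flows}
Let $\Sigma$ be any section.

{\bf(i)} Suppose that $M$ solves the local flow $(b,n)$, or the nonlocal flow of depth $n$. Then $\dd y=\omega\,\dd x+f\omega\,\dd t$ is closed. For a suitable frame, $q(y,\tau)$ solves the positive flow $(b,n)$, or the negative flow of depth $n$, respectively.

{\bf(ii)} Conversely, let $q$ solve one of these DS flows near $(y_0,\tau_0)$. For type I, $q$ always arises as in {\rm(i)}, for some branch of $\omega$. For type II, it does so if and only if some $g_0\in G_0$ satisfies
\begin{equation}\label{nondeg}
\Ad_{g_0}\Lambda\in\Sigma,\qquad \ell\big(\Ad_{g_0}[q(y_0,\tau_0),\Lambda]\big)\ne0 .
\end{equation}

{\bf(iii)} The local flows commute.
\end{theorem}

Both directions follow from one lemma.

\begin{lemma}\label{l:key}
Let $M=\omega\Ad_g\Lambda$, $Y\in\g_0$ and $f$ be functions of $(x,t)$, and put $\eta=g^{-1}g_t-f\omega q-\bar Y$. Then $M_t=[Y,M]+\nabla(fM)$ if and only if
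\[
\omega_t=(f\omega)_x\qquad\text{and}\qquad\eta\in\h_0 .
\]
In that case $q_\tau=D(\bar Y+\eta)$, where $\dd y=\omega\,\dd x+f\omega\,\dd t$ and $\tau=t$.
\end{lemma}

\begin{proof}
By \eqref{liou},
\begin{equation}\label{nablafM}
\Ad_{g^{-1}}\nabla(fM)=(f\omega)_x\Lambda+f\omega^2[q,\Lambda].
\end{equation}
Hence
\[
\Ad_{g^{-1}}\big(M_t-[Y,M]-\nabla(fM)\big)=\big(\omega_t-(f\omega)_x\big)\Lambda+\omega[\eta,\Lambda].
\]
The two terms on the right lie in $\h$ and $\mm$, which proves the equivalence. Next, $\Gamma=e^{xA}g$ satisfies
\[
\Gamma^{-1}\dd\Gamma=\omega q\,\dd x+g^{-1}g_t\,\dd t=q\,\dd y+(\bar Y+\eta)\,\dd\tau .
\]
The Maurer--Cartan equation for this form is $q_\tau=D(\bar Y+\eta)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:flows}]
(i) Apply the lemma with $Y=W_0$. Replacing $g$ by $gz$ changes $\eta$ to $\Ad_{z^{-1}}\eta+z^{-1}z_\tau$. Solving $z_\tau=-\eta z$ in $Z$ makes $\eta=0$, and \eqref{mds} follows. The chain equations correspond by \eqref{chain}.

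(ii) Equation \eqref{mds} is the compatibility condition of
\[
\Gamma^{-1}\dd\Gamma=q\,\dd y+\bar W_0\,\dd\tau,\qquad\Gamma(y_0,\tau_0)=g_0 .
\]
Put $S=\Ad_\Gamma\Lambda$. For any function $x(y,\tau)$ with $x_y\ne0$, set $t=\tau$ and
\begin{equation}\label{inv}
g=e^{-xA}\Gamma,\qquad\omega=1/x_y,\qquad f=-x_\tau,\qquad M=\omega\Ad_g\Lambda .
\end{equation}
Then $\dd y=\omega\,\dd x+f\omega\,\dd t$, formula \eqref{liou} returns $q$, and $\eta=0$ for $Y=\Ad_g\bar W_0$. By the lemma, the first equation of \eqref{ch} holds with $W=\Ad_g\bar W$. It remains to choose $x$, with $x(y_0,\tau_0)=0$, so that $M\in\Sigma$ and so that \eqref{floc} holds for a positive flow.

For type I, take $g_0$ with $\ell(\Ad_{g_0}\Lambda)\ne0$, which is possible because $\Sigma$ is nonempty. The condition $\ell(M)=1$ reads $e^{\kappa x}x_y=\ell(S)$ and is solved by a quadrature. For a positive flow,
\[
S_\tau=\Ad_\Gamma[\bar R_0,\Lambda]=\Ad_\Gamma D\bar R_1=(\Ad_\Gamma\bar R_1)_y .
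\]
We may therefore define $x$ by
\begin{equation}\label{xI}
e^{\kappa x}\dd x=\ell(S)\,\dd y+\ell(\Ad_\Gamma\bar R_1)\,\dd\tau ,
\end{equation}
and this gives $f=-\ell(R_1)$.

For type II, the condition is $\ell(e^{-x\ad A}S)=0$. By \eqref{nondeg} it holds at the base point, where the derivatives of its left side in $x$ and in $y$ are both nonzero. The implicit function theorem gives $x$ with $x_y\ne0$, and $f$ is then forced by tangency to $\Sigma$. To see that \eqref{nondeg} is necessary, differentiate $\ell(\Ad_g\Lambda)=0$ in $x$. The result is $\omega^2\ell(\Ad_g[q,\Lambda])=\ell([A,M])\ne0$.

(iii) Take an initial function $M(x)$, transform it, and solve two positive flows simultaneously as formal power series in $\tau_1,\tau_2$. Write \eqref{flat} as $\Xi_0+\lambda\Xi_1+\cdots$. Flatness shows that $\Gamma^{-1}\dd\Gamma=\Xi_0$ is solvable with initial value $e^{xA}g$, and that $\Ad_\Gamma\Xi_1$ is closed. Repeat (ii), with $\ell(\Ad_\Gamma\Xi_1)$ on the right of \eqref{xI}. This gives a joint formal solution of the two local flows with the prescribed initial value. Since that value is arbitrary, the flows commute.
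\end{proof}

\section{The correspondence between the Hamiltonian structures}

\subsection{The Hamiltonian operators}

Let $\mathcal A$ be the field of differential functions in local coordinates on $\Sigma$, and $\mathcal A(\partial)$ the skew field of rational pseudodifferential operators over it. By a Hamiltonian operator we mean a non-local Poisson structure in the sense of De Sole and Kac. We use two of their results \cite{dsk}, the first of which builds on Dorfman's Dirac structures \cite{dorf}.

\smallskip
(a) Let $\cP=\mathcal B_1\mathcal B_2^{-1}$, where $\mathcal B_1,\mathcal B_2$ are matrix differential operators. The fraction need not be minimal. Then $\cP$ is Hamiltonian if and only if all pairs $(X_i,\xi_i)=(\mathcal B_1\phi_i,\mathcal B_2\phi_i)$, $\phi_i\in\mathcal A^N$, satisfy
\begin{equation}\label{dirac}
\int\big(\xi_1(X_2)+\xi_2(X_1)\big)\dd x=0,\qquad\sum_{\rm cyc}\int(\mathrm{Lie}_{X_1}\xi_2)(X_3)\,\dd x=0 .
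\end{equation}

(b) If $\cP,\cP'$ are compatible Hamiltonian operators and $\cP$ is invertible, then the operators $(\cP'\cP^{-1})^j\cP$, $j\ge0$, form a compatible Hamiltonian family.
\smallskip

By \eqref{Theta}, the operator
\[
\Pi X=X-\nabla\big(M\,\Theta^{-1}\ell(X)\big)
\]
projects $T\mathcal C$ onto $T\Sigma$. For type I, $\Pi\nabla X=\nabla(X-\ell(X)M)$. For $j\in\Z$ and a covector $\xi$ on $\Sigma$, define
\begin{equation}\label{Pj}
\cP_j\xi=\Pi[W_{-jh},M],\qquad\text{where $W$ is the chain with }\ip{W_{-1}}{\cdot}\big|_{T\Sigma}=\xi .
\end{equation}
On the DS side, vectors are taken modulo the gauge directions $D\eta$, $\eta\in\h_0$. Covectors are then the $\bar W_0$ with $\pr_\h D\bar W_0=0$, and we put
\[
\overline\cP_j\bar W_0=D\bar W_{-jh}.
\]
Thus $\overline\cP_0=D$ is the Kac--Moody operator, and the others are its images under the DS recursion $\bar W_0\mapsto\bar W_{-h}$ and its inverse.

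\begin{theorem}\label{t:ops}
The operators $\cP_j$, $j\in\Z$, are invertible, Hamiltonian and mutually compatible. The recursion operator $\mathcal R=\cP_{j+1}\cP_j^{-1}$ does not depend on $j$. If $\mathbf T$ is the linearization of \eqref{liou} and $\mathbf T^\dagger$ is its adjoint with respect to $\dd x$ and $\dd y$, then
\[
\mathbf T\,\cP_j\,\mathbf T^\dagger=\overline\cP_j,\qquad j\in\Z .
\]
\end{theorem}

We need two lemmas. The first shows that \eqref{Pj} defines a rational matrix operator.

\begin{lemma}\label{l:chain}
Consider chains with entries in $\mathcal A(\partial)$. Each of the maps
\[
W\mapsto\pr_\mm\bar W_k,\qquad W\mapsto\ip{W_{-1}}{\cdot}\big|_{T\Sigma},\qquad W\mapsto\Pi[W_{-jh},M]
\]
is an isomorphism of $N$-dimensional right vector spaces over $\mathcal A(\partial)$.
\end{lemma}

\begin{proof}
The operators $D$ on $\g_k$ and $\pr_\h D$ on $\h_k$ have leading term $\omega^{-1}\partial_x$, so they are invertible. Given $\pr_\mm\bar W_k$, the condition $\pr_\h D\bar W_k=0$ determines $\bar W_k$. Then \eqref{chain} determines $\pr_\mm\bar W_{k-1}$, and we continue downwards. Upwards, $\bar W_{k+1}=D^{-1}[\bar W_k,\Lambda]$. So the first map is bijective, and it suffices to show that the other two are injective.

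Suppose that $W_{-1}$ annihilates $T\Sigma$. Then $\ip{W_{-1}}{X}=\ell(X)\mu$ on $T\mathcal C$ for some $\mu$. By \eqref{orth},
\[
0=\partial_x\ip{W_{-1}}{M}-\ip{W_{-1}}{\nabla M}=-\Theta^*\mu .
\]
Hence $\mu=0$. So $\bar W_{-1}$ is orthogonal to $\mm_1$, its $\mm$-component vanishes, and $W=0$.

Suppose that $[W_{-jh},M]+\nabla(fM)=0$. Taking the $\h$-component and using \eqref{nablafM} gives $\partial_x(\omega f)=0$, so $f=0$ in $\mathcal A(\partial)$. Then $\pr_\mm\bar W_{-jh}=0$, and again $W=0$.
\end{proof}

\begin{lemma}\label{l:jacobi}
Fix a number $\lambda$ and put $\cL=\nabla+\lambda\ad M$. For $i=1,2,3$, let $w_i\in\g\otimes\mathcal A$ and $f_i\in\mathcal A$ be such that
\[
\ip{\nabla w_i}{M}=0\qquad\text{and}\qquad X_i:=\cL(w_i+f_iM)\ \text{ is tangent to }\Sigma .
\]
Then \eqref{dirac} holds with $\xi_i=\ip{w_i}{\cdot}|_{T\Sigma}$.
\end{lemma}

\begin{proof}
Write $\simeq$ for equality modulo total derivatives. The operator $\cL$ is a skew-adjoint derivation of the bracket. Moreover $\cL(fM)=\nabla(fM)$ and $\ip{\cL w_i}{M}=0$. Therefore $\ip{w_1}{X_2}\simeq\ip{w_1}{\cL w_2}$, which gives the first identity.

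Let $\delta_i$ be the derivative along $X_i$, so that $\delta_iM=X_i$. Then
\[
(\mathrm{Lie}_{X_1}\xi_2)(X_3)\simeq\delta_1\ip{w_2}{X_3}-\ip{w_2}{\delta_1X_3-\delta_3X_1}
=\ip{\delta_1w_2}{X_3}+\ip{w_2}{\delta_3X_1}.
\]
Differentiating the constraint gives $\ip{\nabla\delta_1w_2}{M}=-\ip{\nabla w_2}{X_1}$. Hence
\[
\ip{\delta_1w_2}{X_3}\simeq\ip{\delta_1w_2}{\cL w_3}+f_3\ip{\nabla w_2}{X_1}.
\]
From $\delta_3X_1=\cL\big(\delta_3w_1+(\delta_3f_1)M+f_1X_3\big)+\lambda[X_3,w_1+f_1M]$ we get
\[
\ip{w_2}{\delta_3X_1}\simeq-\ip{\delta_3w_1}{\cL w_2}-f_1\ip{\nabla w_2}{X_3}+\lambda\ip{X_3}{[w_1,w_2]}.
\]
The terms containing $\delta_iw_j$ cancel in the cyclic sum. What remains is
\begin{equation}\label{rest}
\sum_{\rm cyc}\Big(f_3\big(\ip{\nabla w_2}{X_1}-\ip{\nabla w_1}{X_2}\big)+\lambda\ip{X_3}{[w_1,w_2]}\Big).
\end{equation}

Substitute $X_i=\cL w_i+\cL(f_iM)$ and sort by degree in the $f_i$. The part of degree zero is $\lambda\,\partial_x\ip{w_3}{[w_1,w_2]}$. In degree one,
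\[
\lambda\ip{\cL(f_3M)}{[w_1,w_2]}\simeq f_3\big(\ip{\lambda[M,w_2]}{\cL w_1}-\ip{\lambda[M,w_1]}{\cL w_2}\big),
\]
so the total coefficient of $f_3$ is $\ip{\cL w_2}{\cL w_1}-\ip{\cL w_1}{\cL w_2}=0$. With $c_i=\ip{\nabla w_i}{\nabla M}$, the part of degree two is $\sum_{\rm cyc}(f_3f_1c_2-f_3f_2c_1)=0$. Thus \eqref{rest} is a total derivative.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:ops}]
Invertibility is part of Lemma \ref{l:chain}. Let $\mathcal S$ be the operator on covectors induced by the shift $W_k\mapsto W_{k-h}$. Then $\cP_j=\cP_0\mathcal S^j$, so $\mathcal R=\cP_0\mathcal S\cP_0^{-1}$ for every $j$.

Put $s=0$ if $h\ge2$, and $s=1$ if $h=1$. For a number $\lambda\ne0$ and the chain $W$ of $\xi$, set
\[
w=\sum_{k=1-h-s}^{-s}\lambda^{k+1}W_k .
\]
The $\g_{-1}$-component of $w$ is $W_{-1}$. So $w$ restricts to $\xi$ on $T\Sigma$, and $\ip{\nabla w}{M}=0$. By \eqref{chain} the sum $\cL w$ telescopes:
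\[
\cL w=\lambda^{2-s}\big(\lambda^{-h}[W_{-(s+1)h},M]-[W_{-sh},M]\big).
\]
Therefore
\[
\lambda^{2-s}(\lambda^{-h}\cP_{s+1}-\cP_s)\,\xi=\cL(w+fM),\qquad f=-\Theta^{-1}\ell(\cL w).
\]
Choose a common right denominator $\mathcal B_2$ for the rational operators $\xi\mapsto w$ and $\xi\mapsto f$. For $\xi=\mathcal B_2\phi$, both $w$ and $f$ are differential functions. By Lemma \ref{l:jacobi} and (a), $\lambda^{-h}\cP_{s+1}-\cP_s$ is Hamiltonian for every $\lambda\ne0$. The Jacobi identity is quadratic in the operator, so $\cP_s$ and $\cP_{s+1}$ are Hamiltonian and compatible. Applying (b) to this pair in both orders shows that any two consecutive $\cP_j$ are compatible. A further application shows that $\{\cP_j\}_{j\ge j_0}$ is compatible for every $j_0$.

By \eqref{nablafM}, any variation of $M$ can be written as $X=[Y,M]+\nabla(fM)$, with $f\omega=\partial_x^{-1}\delta\omega$. Lemma \ref{l:key} gives $\mathbf TX=D\bar Y$. For any chain, \eqref{chain} and \eqref{orth} give
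\[
\int\ip{\bar W_0}{D\bar Y}\,\dd y=-\int\ip{\nabla W_0}{Y}\,\dd x=\int\ip{W_{-1}}{[Y,M]}\,\dd x=\int\ip{W_{-1}}{X}\,\dd x .
\]
Thus $\mathbf T^\dagger\bar W_0=\xi$. Finally, $\mathbf T\cP_j\xi=D\bar W_{-jh}=\overline\cP_j\bar W_0$.
\end{proof}

\subsection{The Hamiltonian functionals}

When $X$ and $\xi$ are functions, we write $X=\cP_j\xi$ to mean that $X=[W_{-jh},M]+\nabla(fM)$ is tangent to $\Sigma$, for some function $f$ and some chain of functions restricting to $\xi$. For $n\ge-1$ and $b\in\mathfrak z\cap\g_n$, the DS functional and its pull-back are
\[
\bar\cH_{b,n}(q)=\int\ip{b}{\sigma_n}\,\dd y,\qquad\cH_{b,n}(M)=\int\ip{b}{\sigma_n}\,\omega\,\dd x .
\]

\begin{theorem}\label{t:loc}
Let $R$ be the chain \eqref{res} of $(b,n)$. Then $\delta\cH_{b,n}=\ip{R_{-1}}{\cdot}|_{T\Sigma}$ and $\delta\bar\cH_{b,n}=\bar R_0$. Whenever $n+jh\ge1$, the two flows labelled $(b,n+jh)$ are
\[
M_t=\cP_j\,\delta\cH_{b,n}\qquad\text{and}\qquad q_\tau=\overline\cP_j\,\delta\bar\cH_{b,n}.
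\]
The density of $\cH_{b,n}$ is conserved by every flow \eqref{ch}, and these functionals are in involution for every $\cP_j$.
\end{theorem}

\begin{proof}
Put $\Phi=ge^{-U}$ and $L_0=\partial_x+\omega\sum_k\lambda^{-k}\sigma_k$, so that $\partial_x+A+\lambda M=\Phi L_0\Phi^{-1}$. Varying this identity gives
\[
\lambda\,\delta M=\Ad_\Phi\big(\delta L_0+[\Phi^{-1}\delta\Phi,L_0]\big).
\]
Pair both sides with $\Ad_\Phi b=\sum_k\lambda^{k-n}R_k$. Since $b$ commutes with every $\sigma_k$, the commutator contributes a total derivative. The coefficient of $\lambda^{-n}$ is then $\ip{R_{-1}}{\delta M}\simeq\delta(\omega\ip{b}{\sigma_n})$. The same computation in $y$, with $\delta q$ in place of $\lambda\,\delta M$, gives $\bar R_0$. The formulas for the flows follow, because the chain of $(b,n+jh)$ is $k\mapsto R_{k-jh}$.

For any chain $W$,
\[
\ip{R_i}{[W_k,M]}=-\ip{\nabla R_{i+1}}{W_k}\simeq\ip{R_{i+1}}{[W_{k-1},M]}.
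\]
Iterating until $R_i=0$ shows that the left side is a total derivative. So is $\ip{R_{-1}}{\nabla(fM)}$, by \eqref{orth}. This proves conservation and involution.
\end{proof}

For the nonlocal functionals, let $x$ be real, and let $\omega>0$ and $g$ be smooth of period one. Then $q$ has period $\int_0^1\omega\,\dd x$. Fix a finite-dimensional representation of $G$. Let $\sum_{n\ge0}\lambda^n\mathcal F_n(M)$ and $\sum_{n\ge0}\lambda^n\bar{\mathcal F}_n(q)$ be the traces of the monodromies of the two isospectral problems.

\begin{theorem}\label{t:mon}
For every $n\ge0$ we have $\mathcal F_n(M)=\bar{\mathcal F}_n(q)$. There is a periodic chain $W$, with $W_k=0$ for $k<-n$, such that $\delta\mathcal F_n=\ip{W_{-1}}{\cdot}|_{T\Sigma}$ and $\delta\bar{\mathcal F}_n=\bar W_0$. Hence $\cP_0\delta\mathcal F_n$ and $\overline\cP_0\delta\bar{\mathcal F}_n$ are corresponding flows of depth $n$.
\end{theorem}

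\begin{proof}
The two monodromies are conjugate by $g$, so their traces agree. Let $\Psi$ be a fundamental solution, and define $Y=\sum_{i\ge0}\lambda^iY_i$ by
\[
\ip{Y(x)}{X}=-\tr\big(\Psi(x+1)\Psi(x)^{-1}X\big),\qquad X\in\g .
\]
Then $\nabla Y+\lambda[M,Y]=0$. By variation of constants, the variations of the two traces are $\lambda\int\ip{Y}{\delta M}\,\dd x$ and, at fixed period, $\int\ip{\bar Y}{\delta q}\,\dd y$. Take $W_k$ to be the $\g_k$-component of $Y_{n+k}$.
\end{proof}

\section{The Liouville correspondences for the 2CH and dDWW hierarchies}

Let $\g=\mathfrak{sl}_2$, with the standard basis $E,H,F$ and the trace form. Take $h=1$ and $\Lambda=H$, so that \eqref{mds} is the AKNS hierarchy modulo diagonal gauge transformations. Let $\ell$ be the coefficient of $F$, and write $W_k=p_kH+r_kF+\nu_kE$. We abbreviate $\partial_x$ to $\partial$, and denote by $\mathcal K,\mathcal J$ the Hamiltonian pairs used in \cite{kloq}.

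\subsection{The 2CH hierarchy}
Take $A=F+E/4$ and the type II section $M=\rho H+(m-\rho_x)E$. Then $\omega=\rho$. The chain equations give $p_k=\rho r_{k-1}-\frac12r_{k,x}$, determine $\nu_k$, and reduce to
\[
\tfrac12(\partial^3-\partial)r_k=(m\partial+\partial m)r_{k-1}+2\rho\,(\rho r_{k-2})_x .
\]
In the variables $(m,\rho)$ we have $\xi=(r_{-1},2\rho r_{-2})$ and
\[
\Pi[W_k,M]=-\big((m\partial+\partial m)r_k+2\rho(\rho r_{k-1})_x,\ (\rho r_k)_x\big).
\]
After the substitution $\rho\mapsto i\rho$ this yields
\[
-\cP_1=\begin{pmatrix}m\partial+\partial m&\rho\partial\\ \partial\rho&0\end{pmatrix}=\mathcal K,\qquad
2\cP_2=\begin{pmatrix}\partial-\partial^3&0\\0&\partial\end{pmatrix}=\mathcal J .
\]

\subsection{The dDWW hierarchy}
Take $A=-H/2$ and the type I section $M=F+\frac12\gamma H-\rho E$. Then $4\omega^2=\gamma^2-4\rho$. The $H$- and $F$-components of \eqref{chain}, and the identity $\ip{\nabla W_k}{M}=0$, read
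\[
p_{k,x}=\nu_{k-1}+\rho r_{k-1},\quad(\partial+1)r_k=\gamma r_{k-1}-2p_{k-1},\quad(\partial-1)\nu_k=\rho(\partial+1)r_k-\gamma p_{k,x}.
\]
In the variables $(\rho,\gamma)$ we have $\xi=(-r_{-1},p_{-1})$ and
\[
\Pi[W_{k-1},M]=\big((1-\partial)(\nu_k+\rho r_k),\ (2p_k-\gamma r_k)_x\big).
\]
The cases $k=-1$ and $k=-2$ give
\[
\cP_2=\begin{pmatrix}\rho\partial+\partial\rho&\gamma\partial\\ \partial\gamma&2\partial\end{pmatrix}=\mathcal K,\qquad
\cP_3=\begin{pmatrix}0&\partial-\partial^2\\ \partial+\partial^2&0\end{pmatrix}=\mathcal J .
\]

In both cases the seed $M_t=M_x$ is the flow of depth zero with $W_0=-A$ and $f=1$. Up to a constant, $\mathcal K\mathcal J^{-1}$ is $\mathcal R^{-1}$, which raises the depth by one. So the 2CH and dDWW hierarchies belong to two sections of the same cone, and both correspond to the AKNS hierarchy.

The isospectral problem of the modified CH hierarchy is also covered. It is the type II section $M=m(E-F)$, with $h=2$, $\g_0=\C H$, $\Lambda=E-F$ and $A=H/2$.

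\section{Liouville correspondences with arbitrarily many components}

\subsection{Sections defined by an $\mathfrak{sl}_2$-triple}
The three families below have a common structure. There is an $\mathfrak{sl}_2$-triple $E\in\g_{-1}$, $H\in\g_0$, $F\in\g_1$, with $\ip EF=1$, such that
\[
\g_0=\C H\oplus\kk,\qquad\g_1=\C F\oplus V .
\]
Here $\kk$ commutes with the triple, and $V$ is a $\g_0$-submodule with $[E,V]=0$. The cone is open in $\g_1$.

Take $A=\varepsilon H$ and $\ell=\ip E\cdot$. This gives a type I section $M=F+m$, $m\in V$, with $\kappa=-2\varepsilon$. We identify $V^*$ with $\{\xi\in\g_{-1}:\ip\xi F=0\}$, and put
\[
\Delta=1+\tfrac12\ad H,\qquad Bf=fm_x+f_x\,\Delta m,\qquad B^*\xi=\ip\xi{m_x}-\ip\xi{\Delta m}_x .
\]

\begin{lemma}\label{l:P0}
The equation $m_t=\cP_0\xi$ is
\begin{equation}\label{P0}
m_t=Bf+[k,m],\qquad f_{xxx}-4\varepsilon^2f_x=2B^*\xi,\qquad k_x=\pr_\kk[\xi,m].
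\end{equation}
\end{lemma}

\begin{proof}
Write $W_0=pH+k$ and $W_{-1}=\nu E+\xi$. The $F$-component of \eqref{ch} is $2p=f_x-2\varepsilon f$, and the $V$-component is then the first equation. The relation $\nabla W_0=[W_{-1},M]$ consists of the third equation and $p_x=\nu-\frac12\ip\xi{[H,m]}$. Finally, \eqref{orth} reads
\[
\nu_x+2\varepsilon\nu+\ip{\xi_x}m-\varepsilon\ip\xi{[H,m]}=0 .
\]
Eliminating $\nu$ and $p$ gives the second equation.
\end{proof}

Given \eqref{orth}, the next relation $\nabla W_{-1}=[W_{-2},M]$ reduces to its $V^*$-component, because $\ip EM=1$.

\subsection{Affine Dynkin diagrams}
Take any affine Dynkin diagram, twisted or not, with vertices $0,\dots,l$, Cartan matrix $(a_{ij})$ and labels $a_i$. Give the underlying simple Lie algebra its principal cyclic grading \cite{ds,kac}. Then $\g_0$ is abelian of dimension $l$, and $\g_1$ has a basis of Chevalley generators $e_0,\dots,e_l$. Their weights $\alpha_i$ satisfy the single relation $\sum a_i\alpha_i=0$. The element $\Lambda=\sum e_i$ is semisimple, and $\h_0=0$.

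Fix a vertex $v$. Put $F=e_v$ and $H=-\alpha_v^\vee$, and let $V$ be spanned by the other $e_i$. Then $M=\sum m_ie_i$ with $m_v=1$, and $(\alpha_v,\alpha_v)=2$. A frame $g=e^\varphi$ is given by $m_i=\omega e^{\alpha_i(\varphi)}$. Also $[\xi,m]=-\sum_{j\ne v}\xi_jm_j\alpha_j$ when $\g_0$ is identified with its dual. Our theorems and Lemma \ref{l:P0} now give the following.

\begin{corollary}\label{c:dynkin}
Each vertex $v$ of each affine Dynkin diagram defines a bi-Hamiltonian CH type hierarchy in the $l$ fields $m_i$, $i\ne v$. With $B_i=m_{i,x}+(1-\frac12a_{vi})m_i\partial$, one of its Hamiltonian operators is
\[
(\cP_0)_{ij}=2B_i(\partial^3-4\varepsilon^2\partial)^{-1}B_j^*-\big((\alpha_i,\alpha_j)-\tfrac12a_{vi}a_{vj}\big)\,m_i\partial^{-1}m_j .
\]
It is in Liouville correspondence with the modified DS hierarchy of the diagram through
\[
\omega=\Big(\prod_im_i^{a_i}\Big)^{1/\sum a_i},\qquad\alpha_i(q)=\frac1\omega\Big(\partial_x\log\frac{m_i}\omega-\varepsilon a_{vi}\Big).
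\]
\end{corollary}

Composing with the Miura map of \cite{ds} leads to the DS hierarchy of KdV type at the vertex $v$. The diagram $A_1^{(1)}$ gives the CH problem $\psi_{xx}=(\varepsilon^2+\lambda^2m)\psi$. For $A_2^{(2)}$, take the generators $E_{13}$ and $E_{21}+E_{32}$ in $\mathfrak{sl}_3$. The two vertices, with $\varepsilon=\frac12$ and $\varepsilon=1$, give
\[
\psi_{xxx}-\psi_x=-\lambda^3m\psi\qquad\text{and}\qquad\psi_{xx}-\psi=\lambda^2m\phi,\quad\phi_x=-\lambda m\psi .
\]
These are the DP and Novikov isospectral problems. The diagram $A_2^{(1)}$ gives the GX hierarchy, which also begins the next family.

\subsection{Geng--Xue type hierarchies}
Let $\g$ be simple and not isomorphic to any $\mathfrak{sp}_{2n}$, $n\ge1$. Let $E,H,F$ be the triple of the highest root $\theta$. Grade $\g$ by the eigenvalues of $\ad H$ modulo $3$, let $V$ be the eigenspace for the eigenvalue $1$, and take $\varepsilon=1$.

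Our assumption on $\g$ means that $\theta=\alpha+\beta$ for two long roots. Put $\Lambda=F+e_\alpha+e_\beta$. This is a cyclic matrix in the corresponding $\mathfrak{sl}_3$, so it is semisimple. Every root outside this $\mathfrak{sl}_3$ takes the values $0,\pm1$ on its coroots. The complement of $\mathfrak{sl}_3$ in $\g$ is therefore a sum of trivial and three-dimensional modules. The former lie in $\g_0$, and $\Lambda$ is invertible on the latter. Hence $\h_1=\C\Lambda$, and the cone is open.

For $a,b\in V$ write $a^-=[F,a]$. The formulas
\[
[a,b]=\Omega(a,b)E,\qquad[a,b^-]=-\tfrac12\Omega(a,b)H+a\circ b
\]
define a symplectic form $\Omega(a,b)=\ip{a^-}b$ and a $\kk$-valued product $\circ$. Applying $\ad F$ to the first formula shows that $\circ$ is symmetric.

Write covectors as $\xi=\zeta^-$ with $\zeta\in V$, and put $W_{-2}=rF+a$ with $a\in V$. The chain equation gives $\zeta_x-\zeta=rm-a$, so
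\begin{equation}\label{P1}
\cP_1\zeta=\nabla(W_{-2}-rM)=(\partial+1)(a-rm)=(1-\partial^2)\zeta .
\end{equation}
The system \eqref{P0} becomes
\begin{equation}\label{P0c}
\begin{gathered}
m_t=fm_x+\tfrac32f_xm+[k,m],\\
f_{xxx}-4f_x=3\Omega(m,\zeta_x)+\Omega(m_x,\zeta),\qquad k_x=-m\circ\zeta .
\end{gathered}
\end{equation}

Let $m=u-u_{xx}$. The choice $W_{-3}=-H$, $r=-1$ gives $(1-\partial^2)\zeta=m_x$, so we may take $\zeta=u_x$. The last two equations of \eqref{P0c} can then be integrated once, with the following result.

\begin{corollary}\label{c:contact}
For every simple Lie algebra that is not symplectic, the cubic system
\begin{equation}\label{cubic}
\begin{gathered}
m_t=fm_x+\tfrac32f_xm+\tfrac12[\,u_x\circ u_x-u\circ u,\ m\,],\qquad m=u-u_{xx},\\
f_{xx}-4f=3\Omega(u,u_x)+\Omega(u_x,u_{xx})
\end{gathered}
\end{equation}
is a flow of depth three in a hierarchy with the Hamiltonian pair \eqref{P1}, \eqref{P0c}. This hierarchy is in Liouville correspondence with the modified DS hierarchy of $(\g,\Lambda)$. For $G_2,F_4,E_6,E_7,E_8$ it has $4,14,20,32,56$ components, respectively.
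\end{corollary}

For $\g=\mathfrak{sl}_{d+2}$, an element of $V$ is a pair $(a,b)$ of a row and a column of length $d$. We have $\Omega((a,b),(a',b'))=ab'-a'b$ and
\[
(a,b)\circ(a',b')=\operatorname{diag}\big(-\tfrac12c,\ ba'+b'a,\ -\tfrac12c\big),\qquad c=ab'+a'b .
\]
Write the unknown as $(m,n)=(1-\partial^2)(u,v)$, so that $\omega=(mn)^{1/3}$. Take $r=0$, and let $W_{-3}$ be the central element of $\kk$ that acts by $(a,b)\mapsto(a,-b)$. Then we may take $\zeta=(u,-v)$, and \eqref{P0c} is solved by $f=uv$ and $k=(u_x,v_x)\circ(u,-v)$. The flow is
\begin{equation}\label{vgx}
\begin{aligned}
m_t&=(uv)\,m_x+(2u_xv+uv_x)\,m+(mv)\,u_x-(mv_x)\,u,\\
n_t&=(uv)\,n_x+(u_xv+2uv_x)\,n+(un)\,v_x-(u_xn)\,v .
\end{aligned}
\end{equation}
Up to the sign of $t$, this is the multi-component Novikov system, whose bi-Hamiltonian structure was given in \cite{llc}. Our theorems supply its Liouville correspondence for every $d$.

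For $d=1$, \eqref{vgx} is the GX system with $t$ reversed, and $(\cP_0,\cP_1)=(-\mathcal K,-\mathcal J)$. (The term $3n\partial^{-1}n$ in the last entry of $\mathcal K$ in \cite{kloq} should read $n\partial^{-1}n$.) The associated DS hierarchy is the modified Boussinesq hierarchy.

\subsection{The vector Camassa--Holm hierarchy}
Let $c_1,\dots,c_d$ be an orthonormal basis of $\C^d$, regarded as Clifford generators with $c_ic_j+c_jc_i=2\delta_{ij}$. Among the $2\times2$ matrices over the Clifford algebra, consider
\[
\g=\mathfrak{sl}_2\oplus(\mathfrak{sl}_2\otimes\C^d)\oplus\kk\cong\mathfrak{so}_{d+3},\qquad\kk=\operatorname{span}\{c_ic_j:i<j\}.
\]
The form is the scalar part of the trace of the product. Assigning the degrees $1,-1,2$ to $F,E,c_i$ defines a grading modulo $4$, with $V=E\otimes\C^d$.

The element $M=F+E\otimes m$ satisfies $M^4=m\cdot m$. So $\Lambda=F+E\otimes c_1$ is semisimple, and $\omega=(m\cdot m)^{1/4}$. The cone is open, since $G_0$ rotates $m$ and rescales it against the coefficient of $F$.

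Take $\xi=-F\otimes c_1$ and $W_{-2}=-\varepsilon H\otimes c_1$. Then $\nabla W_{-2}=0$, and the $V^*$-components of $\nabla W_{-1}$ and $[W_{-2},M]$ both equal $2\varepsilon F\otimes c_1$. With $f=u$ and $k=\frac12\sum_{i\ge2}v_ic_1c_i$, the equations \eqref{P0} follow from
\begin{equation}\label{vch}
\begin{aligned}
m_{1,t}&=um_{1,x}+2u_xm_1+\sum_{i\ge2}v_im_i,&\qquad u_{xx}-4\varepsilon^2u&=2m_1,\\
m_{i,t}&=um_{i,x}+2u_xm_i-v_im_1,&v_{i,x}&=-2m_i\quad(i\ge2).
\end{aligned}
\end{equation}
This is the system studied in \cite{hns}, which goes back to Beals and Szmigielski. We have proved the following.

\begin{corollary}
For every $d$, the vector CH system \eqref{vch} is a flow of depth two in a bi-Hamiltonian hierarchy. Through $\dd y=(m\cdot m)^{1/4}(\dd x+f\,\dd t)$, the whole hierarchy is in Liouville correspondence with the modified DS hierarchy of $(\mathfrak{so}_{d+3},\Lambda)$.
\end{corollary}

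\end{document}
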